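\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}

\title[Stillman bounds for Gr\"obner bases]{Stillman bounds for Gr\"obner bases:\\ lex is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma-Laso\'n-Leykin proved that ideals generated by $k$ forms of degree at most $d$ have finitely many generic initial ideals for the graded reverse lexicographic order, whatever the number of variables and the characteristic. We remove genericity and homogeneity from this theorem and determine the monomial orders to which the resulting statement extends. For a class of monomial orders, the size and degree of reduced Gr\"obner bases are bounded in terms of $k$ and $d$ alone if and only if there is a bound on the number of variables whose quadratic monomials are ordered lexicographically. Our bounds are computable. We also characterize the orders for which all finitely generated ideals of bounded-degree power series have finite Gr\"obner bases.
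\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Lex chains and Gr\"obner bases}

Let $K$ be a field and let $>$ be a monomial order on $K[x_1,\ldots,x_n]$. A {\em lex chain} is a sequence of variables $y_1>y_2>\ldots$ such that
\[ y_iy_j>y_{i+1}^2 \quad\text{for all } i<j. \]
This says that the quadratic monomials in the $y_i$ are ordered lexicographically, so a subsequence of a lex chain is again a lex chain. The {\em lex length} of a set of variables is the largest number of terms in a lex chain drawn from it. The lex length of $>$ is that of the set of all variables.

The lexicographic order has lex length $n$, and the graded reverse lexicographic order, grevlex, has lex length at most $2$. A product of $s$ grevlex orders has lex length at most $2s$; this covers the usual elimination orders. The same bound holds for a weight order with $s$ distinct weights and ties broken by grevlex. If we compare monomials first by degree, then by the weights $w(x_i)=-2^i$, and then by any monomial order, the lex length is at most $2$.

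The {\em support} of a monomial ideal is the set of variables that occur in its minimal generators. Throughout, $k,d,\ell$ are positive integers. Here is our main result.

\begin{thm} \label{thm:Main}
There is a computable function $N(k,d,\ell)$ with the following property. Let $K$ be any field, $n$ any natural number, and $>$ a monomial order on $K[x_1,\ldots,x_n]$ of lex length at most $\ell$. If $I$ is generated by at most $k$ polynomials of degree at most $d$, then the initial ideal $\ini(I)$ is generated in degrees at most $N(k,d,\ell)$, and its support has at most $N(k,d,\ell)$ elements.
\end{thm}

Thus only finitely many initial ideals occur, up to an order-preserving renaming of the support. Draisma-Laso\'n-Leykin \cite[Theorem 3]{DLL} proved such a finiteness statement for homogeneous ideals, generic coordinates, and grevlex, and deduced Stillman's conjecture from it. In Theorem~\ref{thm:Main} the first two hypotheses have disappeared, and the third is replaced by the weakest one possible:

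\begin{thm} \label{thm:Converse}
Let $r\geq 2$ and let $>$ have lex length at least $(r+1)^2$. Over every field there is an ideal generated by a quadric and a cubic whose initial ideal has at least $r$ minimal generators and a support of size $r$.
\end{thm}

So a class of monomial orders admits bounds on Gr\"obner bases that depend only on $k$ and $d$ if and only if its lex lengths are bounded. In that case we can also list the initial ideals.

\begin{cor} \label{cor:List}
There is an algorithm that, given $\ell$ and $d_1,\ldots,d_k$, lists up to order-preserving renaming exactly those sets of monomials that minimally generate the initial ideal of an ideal generated by forms of degrees $d_1,\ldots,d_k$, for some field, some number of variables, and some order of lex length at most $\ell$.
\end{cor}

\subsection*{Generic initial ideals and series}

In generic coordinates we can locate the support, for every monomial order. We extend $>$ to the group of Laurent monomials by declaring $u/v>u'/v'$ if $uv'>u'v$.

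\begin{thm} \label{thm:Gin}
For all $k,d,a\geq1$ one can compute an integer $\Gamma=\Gamma(k,d,a)\geq a$ with the following property. Let $K$ be infinite, let $n\geq\Gamma$, and take any monomial order with $x_1>\ldots>x_n$. If $I\subseteq K[x_1,\ldots,x_n]$ is generated by at most $k$ forms of degree at most $d$, then every $x_i$ in the support of the generic initial ideal $\gin(I)$ satisfies
\[ x_a/x_i\leq (x_a/x_\Gamma)^\Gamma. \]
\end{thm}

For grevlex and $a=1$ the inequality says that $i\leq\Gamma$, and we recover the finiteness in \cite[Theorem 3]{DLL}.

Now fix a monomial order on infinitely many variables with $x_1>x_2>\ldots$. Call it {\em gin-finite} if, for all $k$ and $d$, only finitely many sets of monomials occur as the minimal generators of $\gin(I)$, where $I\subseteq K[x_1,\ldots,x_n]$ is generated by at most $k$ forms of degree at most $d$, and both $n$ and the infinite field $K$ vary. As in \cite{DLL}, we write $R_K$ for the ring of bounded-degree power series in $x_1,x_2,\ldots$. By Dickson's lemma there is no infinite increasing sequence of monomials of bounded degree. So nonzero elements of $R_K$ have leading monomials, and initial ideals and Gr\"obner bases are defined as usual; see \cite{Snellman}.

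\begin{thm} \label{thm:Series}
For a monomial order with $x_1>x_2>\ldots$ the following are equivalent.
\begin{enumerate}
\item There is no infinite lex chain.
\item For every field $K$, every finitely generated ideal of $R_K$ has a finite Gr\"obner basis.
\item For some field $K$, every ideal of $R_K$ generated by a quadric and a cubic has a finite Gr\"obner basis.
\item The restriction of the order to every infinite set of variables is gin-finite.
\end{enumerate}
\end{thm}

Two instances were known. Snellman \cite[Appendix A.2]{Snellman} found that a generic quadric and cubic have no finite lexicographic Gr\"obner basis, and \cite[Theorem 1]{DLL} gives (2) for grevlex and homogeneous ideals. For a new instance, compare monomials by degree, then by the weights $w(x_i)=-i$, and then by grevlex. This order has arbitrarily long lex chains but no infinite one. Hence it is gin-finite, although its Gr\"obner bases in special coordinates are unbounded.

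In (4) one cannot omit the restrictions to subsets: Remark~\ref{re:Hereditary} gives a gin-finite order with an infinite lex chain. We do not characterize the individual gin-finite orders, and we make no attempt to optimize $N$.

Stillman's conjecture was first proved by Ananyan-Hochster \cite{AH}. Further proofs are due to Erman-Sam-Snowden \cite{ESS}, and explicit bounds to Caviglia-Liang-Meng \cite{CLM}. These results bound the regularity of $I$, which by Bayer-Stillman \cite{BS} controls the generic grevlex initial ideal. Other initial ideals can have larger regularity than $I$. For an arbitrary order, Buchberger's algorithm bounds the number of generators of $\ini(I)$ in each fixed degree, independently of $n$ \cite[Section 2]{CDS}. The problem is to bound the degrees.

Our proof has two ingredients. The first is a perturbation theorem, which says that sufficiently small monomials can be deleted from the equations without changing the initial ideal. Results of this kind, with a threshold given by Artin-Rees numbers, are known in local algebra \cite{MQS,QT}. We need a threshold that is uniform in the number of variables and in the order, and obtain it by adapting Hermann's elimination method \cite{Hermann}; see \cite{Aschenbrenner} for that method over $p$-adic rings. The second ingredient is a version of the Ananyan-Hochster induction on degrees in which each variable is weighted by a lex length.

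\subsection*{Organization}

Section~\ref{sec:Tools} collects the known results that we use. Section~\ref{sec:Torsion} bounds the torsion of certain modules over a discrete valuation ring, and Section~\ref{sec:Perturb} derives the perturbation theorem. Theorem~\ref{thm:Main} and Corollary~\ref{cor:List} are proved in Section~\ref{sec:Main}, Theorem~\ref{thm:Converse} in Section~\ref{sec:Lex}, and Theorems~\ref{thm:Gin} and~\ref{thm:Series} in Section~\ref{sec:Series}.

\section{Strength, restriction, and degeneration} \label{sec:Tools}

The first result is from \cite[Theorems A and B]{AH}; explicit functions are given in \cite[Theorem B]{CLM}.

\begin{thm} \label{thm:AH}
There are computable nondecreasing functions $\sigma(m,d)$ and $\beta(m,d)$ such that the following hold for every list of at most $m$ forms, of degrees between $1$ and $d$, in a polynomial ring over an algebraically closed field.
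\begin{enumerate}
\item If the list is not a regular sequence, then some nontrivial linear combination of members of equal degree is a (possibly empty) sum of at most $\sigma(m,d)$ products of two forms of positive degree.
\item The list lies in a subalgebra generated by a regular sequence of at most $\beta(m,d)$ forms of degree at most $d$.
\end{enumerate}
\end{thm}

For $f\in R_K$ let $f^{(n)}$ be obtained by setting $x_i=0$ for all $i>n$. The next statement combines \cite[Theorem 1.1 and Section 5]{ESS}; both parts are also stated in \cite[Section 2]{DLL}.

\begin{thm} \label{thm:ESS}
For perfect $K$, the ring $R_K$ is a polynomial ring on a set of homogeneous elements. If $g_1,\ldots,g_m$ are distinct members of this set, then $g_1^{(n)},\ldots,g_m^{(n)}$ is a regular sequence for $n\gg0$.
\end{thm}

We also use Dub\'e's bound \cite{Dube}: for any monomial order, the reduced Gr\"obner basis of an ideal generated in degree at most $d$ in $n$ variables has degree at most
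\[ D(n,d):=\left\lceil 2(d^2/2+d)^{2^{n-1}}\right\rceil. \]
The minimal generators of an initial ideal do not change when we extend the field or adjoin variables. They also survive the following restriction.

\begin{lm} \label{lm:Restrict}
Let $I\subseteq K[x_1,\ldots,x_n]$ be an ideal, and let $Y$ be a set of variables containing the support of $\ini(I)$. Let $\bar I\subseteq K[Y]$ be obtained by setting the other variables to zero. Then $\ini(I)$ and $\ini(\bar I)$ have the same minimal generators. If $I$ is generated in degree at most $d$, these have degree at most $D(|Y|,d)$.
\end{lm}

\begin{proof}
The substitution preserves the leading terms of the reduced Gr\"obner basis of $I$. It therefore maps standard representations of $S$-polynomials to representations that verify Buchberger's criterion for the image of that basis.
\end{proof}

To {\em homogenize} an ideal with given generators, we homogenize these generators with a new variable $x_0$, and compare monomials first by degree and then by their values at $x_0=1$. Setting $x_0=1$ in a homogeneous Gr\"obner basis of the new ideal gives a Gr\"obner basis of the old one. Indeed, each element of the old ideal is the dehomogenization of a form in the new one, and leading monomials correspond. This applies equally to $R_K$ and $R_K[x_0]$. Homogenization raises the lex length by at most $1$.

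Finally, put $V:=K[[t]]$ and $F:=K((t))$. Let $I$ be a homogeneous ideal in a positively graded polynomial ring $K[x]$, and let $w$ assign positive integer weights to the variables. Write $t^{-w}x$ for the tuple $(t^{-w(x_i)}x_i)_i$ and set
\[ \tilde I:=V[x]\cap\langle f(t^{-w}x)\mid f\in I\rangle_{F[x]}. \]
The following is standard; compare \cite[Section 15.8]{Eisenbud}.

\begin{lm} \label{lm:Degenerate}
The $V$-module $V[x]/\tilde I$ is torsion-free, and the image of $\tilde I$ modulo $t$ is $\ini_w(I)$. The ideal $\tilde I$ is generated by the elements $t^{w(f)}f(t^{-w}x)$, where $f$ runs through the reduced Gr\"obner basis of $I$ for an order refining $w$, and $w(f)$ is the largest weight of a monomial in $f$.
\end{lm}

\begin{proof}
Torsion-freeness is immediate. So $\tilde I_e$ is a direct summand of $V[x]_e$, of rank $\dim I_e=\dim\ini_w(I)_e$. The listed elements lie in $\tilde I$ and reduce to generators of $\ini_w(I)$. Now apply Nakayama's lemma in each degree.
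\end{proof}

\section{A uniform bound on torsion} \label{sec:Torsion}

In this section and the next, $K$ is algebraically closed. Let $A:=V[x_1,\ldots,x_n]$, with $\deg t=0$ and $\deg x_i=1$. We regard $V$, $F$, and $E:=F/V$ as $A$-modules in degree $0$ on which the $x_i$ act as zero. All graded modules vanish in negative degrees, and $\tors(M)$ denotes the $t$-power torsion of $M$.

For an integer $\mu\geq0$, call a graded module $T$ {\em $\mu$-small} if $t^{(e+1)\mu}T_e=0$ for all $e$. This property passes to subquotients, direct sums, and shifts $T(-a)$ with $a\geq0$. Taking a graded free resolution of $E$, we see that it also passes from $T$ to $\Tor_i^A(T,E)$. An extension of a $\mu$-small module by a $\mu'$-small module is $(\mu+\mu')$-small.

The next proposition turns a bound that grows with the degree into one that depends neither on the degree nor on $n$.

\begin{prop} \label{prop:Torsion}
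There is a computable function $\kappa(h,b)$, for $h\geq0$ and $b\geq1$, with the following property. Let $M$ be a graded $A$-module presented by at most $b$ generators and at most $b$ relations, all of degree at most $b$. If $\tors(M)$ and $\Tor^A_{h+1}(M,E)$ are $\mu$-small, then $t^{\kappa(h,b)\mu}$ annihilates $\tors(M)$.
\end{prop}

\begin{proof}
We use induction on $h$. For $h=0$, consider the exact sequence
\[ \Tor_1^A(M,V)\to\Tor_1^A(M,F)\to\Tor_1^A(M,E)\to M\otimes_AV\to M\otimes_AF. \]
In each degree, the first term is finitely generated over $V$, the second is an $F$-vector space, and the third is killed by a power of $t$. Hence the second term is zero, and $M[1/t]$ is free over $F[x]$. Moreover, the torsion of $M\otimes_AV=M/\langle x\rangle M$ is $\mu$-small and lives in degrees at most $b$, so it is killed by $t^{(b+1)\mu}$.

Choose a homogeneous basis of a graded complement to this torsion, lift it to $M$, and let $P$ be the submodule generated by the lifts. The lifts are a basis of $M[1/t]$, so $P$ is free and $\tors(M)$ embeds in $Q:=M/P$. We have $t^{(b+1)\mu}Q\subseteq\langle x\rangle Q$, and hence $t^{(b+1)^2\mu}Q\subseteq\langle x\rangle^{b+1}Q$. As $Q$ is generated in degrees at most $b$, it is killed by $t^{(b+1)^2\mu}$. We put $\kappa(0,b):=(b+1)^2$.

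Now let $h\geq1$, and let $r$ be the rank of the presentation matrix, whose columns are the relations. Among its nonzero $r\times r$-minors choose one, $\Delta=t^\nu\delta$ with $t\nmid\delta$, for which $\nu$ is minimal; if $r=0$, take $\Delta=1$. Then $\delta$ is homogeneous of some degree $q\leq b^2$. We may assume that $\Delta$ uses the first $r$ rows. Let $P$ be the free module on the remaining generators, and let $\iota:P\to M$ be the natural map.

For $i>r$ and a column vector $\xi$, border the submatrix defining $\Delta$ by row $i$ and column $\xi$, and let $\pi_i(\xi)$ be $t^{-\nu}$ times the resulting determinant. By minimality of $\nu$ this lies in $A$, and it vanishes when $\xi$ is a relation. So the $\pi_i$ define a map $\pi:M\to P$, and $\pi\iota$ is multiplication by $\delta$. Since $t$ is prime in $A$ and does not divide $\delta$, it follows that $\iota$ is injective and that $P\cap t^jM=t^jP$ for all $j$. For $Q:=M/P$ we obtain
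\[ \tors(Q)\cong\tors(M), \qquad \Tor_{h+1}^A(Q,E)\cong\Tor_{h+1}^A(M,E), \]
the latter because $P$ is free and $h\geq1$.

By Cramer's rule $\Delta Q=0$. Thus $\delta Q$ is a submodule of $\tors(Q)$ generated in degrees at most $b+q$, and it is killed by $t^{\mu_1}$, where $\mu_1:=(b^2+b+1)\mu$. If $q=0$, then $\delta$ is a unit and $t^{\mu_1}$ kills $\tors(M)$. Assume $q>0$ and put $M':=Q/\delta Q$. Then $\tors(M')=\tors(Q)/\delta Q$ is $\mu$-small, and $\Tor_{h+1}^A(M',E)$ is $(\mu+\mu_1)$-small.

After a change of variables in $\GL_n(K)$, the coefficient of $x_n^q$ in $\delta$ is a unit. Then $A/\langle\delta\rangle$ is free over $A':=V[x_1,\ldots,x_{n-1}]$ on $1,x_n,\ldots,x_n^{q-1}$. So $M'$ has a presentation over $A'$ as in the proposition, with $b':=b^3+b^2$ in place of $b$. Consider
\[ H:=\Tor_h^{A'}(M',E)=\Tor_h^A(M',E[x_n]). \]
This module is killed by $\delta,x_1,\ldots,x_{n-1}$, and hence by $x_n^q$. The exact sequence $0\to E[x_n](-1)\to E[x_n]\to E\to0$ gives surjections
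\[ \Tor_{h+1}^A(M',E)_{e+1}\to(0:_Hx_n)_e. \]
For $0\leq j<q$, multiplication by $x_n^j$ embeds $(0:_Hx_n^{j+1})/(0:_Hx_n^j)$ in $(0:_Hx_n)$. Therefore $H_e$ is killed by $t^{q(e+q+1)(\mu+\mu_1)}$, and $H$ is $\mu'$-small for
\[ \mu':=b^2(b^2+1)(b^2+b+2)\mu. \]
By induction, applied over $A'$, the element $t^{\kappa(h-1,b')\mu'}$ kills $\tors(M')$. We may thus take
\[ \kappa(h,b):=b^2+b+1+b^2(b^2+1)(b^2+b+2)\,\kappa(h-1,b^3+b^2). \qedhere \]
\end{proof}

\section{Perturbing a regular sequence} \label{sec:Perturb}

Fix any monomial order on $K[x_1,\ldots,x_n]$ and a partition of the variables into nonempty {\em blocks}. The largest variable of a block is its {\em leader}. For a monomial $u$, let $u^*$ be obtained by replacing each variable by the leader of its block, and set
\[ \rho(u):=u^*/u\geq1. \]
Note that $\rho$ is multiplicative. A polynomial is {\em multihomogeneous of multidegree $c$} if $u^*=c$ for all of its monomials $u$; so we write multidegrees as monomials in the leaders. For a Laurent monomial $\lambda$, let $f^{\leq\lambda}$ be obtained from $f$ by setting to zero all variables $x$ with $\rho(x)>\lambda$. Define $f^{<\lambda}$ similarly.

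Given forms $g=(g_1,\ldots,g_m)$ of positive degrees, we grade $K[z]=K[z_1,\ldots,z_m]$ by $\deg z_j:=\deg g_j$. For an ideal $J\subseteq K[z]$, let $J(g)$ be the ideal generated by its image under $z_j\mapsto g_j$.

\begin{thm} \label{thm:Perturb}
There is a computable nondecreasing function $C(m,d)\geq 1$ such that the following holds for all integers $C\geq C(m,d)$. Let $p_1,\ldots,p_m$ be multihomogeneous of multidegrees $c_1,\ldots,c_m$ and of degrees between $1$ and $d$. Let $\lambda\geq1$ be a Laurent monomial such that $p_1^{\leq\lambda},\ldots,p_m^{\leq\lambda}$ is a regular sequence. For each $j$, let $g_j$ be a form of the same degree as $p_j$ such that
\[ c_j/u>\lambda^C \quad\text{for all monomials $u$ of } g_j-p_j. \]
Then $\ini(J(g))=\ini(J(p))$ for every ideal $J\subseteq K[z]$ generated by homogeneous elements of degree at most $d$.

In particular, $\ini(J(p))=\ini(J(p^{\leq\lambda^C}))$, so every variable $x$ in the support of this ideal has $\rho(x)\leq\lambda^C$.
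\end{thm}

\begin{proof}
Put $b:=d(D(m,d)+1)^m$ and $C(m,d):=\max\{d,(m+1)\kappa(m+1,b)\}$.

Any finite set of strict inequalities between monomials is realized by positive integer weights; see \cite[Section 15.8]{Eisenbud}. So we may choose $w$, viewed as a homomorphism from the Laurent monomials to $\ZZ$, such that $\ini_w$ and $\ini$ agree on $J(p)$ and on $J(g)$, and such that $w$ preserves the order among $1,\lambda,\lambda^C$, the $\rho(x_i)$, and the $c_j/u$ in the statement. Set $\mu:=w(\lambda)\geq0$ and $v_i:=w(\rho(x_i))\geq0$. Define
\[ P_j:=t^{w(c_j)}p_j(t^{-w}x)=p_j(t^{v_1}x_1,\ldots,t^{v_n}x_n), \qquad G_j:=t^{w(c_j)}g_j(t^{-w}x). \]
These lie in $A=V[x]$ and satisfy
\begin{equation} \label{eq:Close}
G_j\equiv P_j \pmod{t^{C\mu+1}A}.
\end{equation}

Form $\tilde J\subseteq V[z]$ using the weight $w(c_j)$ for $z_j$. By Lemma~\ref{lm:Degenerate} and Dub\'e's bound, $\tilde J$ is generated by at most $b$ homogeneous elements of degree at most $b$. Let $\mathcal P$ and $\mathcal G$ be the ideals of $A$ generated by the images of $\tilde J$ under $z\mapsto P$ and $z\mapsto G$. By construction, their saturations with respect to $t$ are $\widetilde{J(p)}$ and $\widetilde{J(g)}$. We claim that $t^{C\mu}$ kills the torsion of $M:=A/\mathcal P$.

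Set $X_i:=t^{v_i}x_i$ if $v_i\leq\mu$, and $X_i:=x_i$ otherwise. The subring $A^\circ:=V[X_1,\ldots,X_n]$ contains $t^{e\mu}A_e$ for each $e$, so $A/A^\circ$ is $\mu$-small. By \eqref{eq:Close} and $C\geq d$, both $P_j$ and $G_j$ lie in $A^\circ$ and are congruent to $p_j^{\leq\lambda}(X)$ modulo $tA^\circ$. Since $p^{\leq\lambda}$ is a regular sequence, $K[X]$ has a homogeneous basis over the polynomial ring $K[p^{\leq\lambda}(X)]$. This is also a basis of $A^\circ$ over $V[z]$, for each of the maps $z\mapsto P$ and $z\mapsto G$: in each degree we get a map of finite free $V$-modules that is an isomorphism modulo $t$.

Consequently, for both maps, $A^\circ/\tilde JA^\circ$ is the same direct sum of shifts of $V[z]/\tilde J$. In particular it is torsion-free. Inverting $t$, we also find that
\begin{equation} \label{eq:Hilbert}
J(p) \text{ and } J(g) \text{ have the same Hilbert function.}
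\end{equation}

From now on use the map $z\mapsto P$. The minimal graded free resolution of $V[z]/\tilde J$ has length at most $m+1$. Tensoring it with $A^\circ$ and with $A$ gives complexes $L^\circ\subseteq L$, and the terms of $L/L^\circ$ are $\mu$-small. The complex $L^\circ$ resolves the torsion-free module $M^\circ:=A^\circ/\tilde JA^\circ$, and $H_0(L)=M$. The long exact sequence in homology shows that $H_j(L)$ is $\mu$-small for $j>0$, and that $M^\circ\to M$ has $\mu$-small kernel and cokernel. The kernel is torsion, hence zero. So $\tors(M)$ embeds in the cokernel and is $\mu$-small.

Next consider the spectral sequence
\[ \Tor_i^A(H_j(L),E)\Longrightarrow H_{i+j}(L\otimes_AE). \]
Its abutment vanishes for $i+j=m+2$. Thus $\Tor_{m+2}^A(M,E)$ has a filtration whose $m+1$ factors are subquotients of the modules $\Tor^A_{m+1-j}(H_j(L),E)$ with $1\leq j\leq m+1$. It is therefore $(m+1)\mu$-small, and Proposition~\ref{prop:Torsion} proves the claim.

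Now take $f\in\widetilde{J(p)}$. By the claim, $t^{C\mu}f=\sum_sa_s\eta_s(P)$ with $a_s\in A$ and $\eta_s\in\tilde J$. By \eqref{eq:Close},
\[ \sum_sa_s\eta_s(G)=t^{C\mu}(f+tf') \quad\text{for some } f'\in A, \]
so $f+tf'\in\widetilde{J(g)}$. Reducing modulo $t$ gives $\ini(J(p))\subseteq\ini(J(g))$, and \eqref{eq:Hilbert} forces equality.

For the last assertion, note that every monomial $u$ of $p_j-p_j^{\leq\lambda^C}$ has $c_j/u=\rho(u)>\lambda^C$.
\end{proof}

\section{Finitely many initial ideals} \label{sec:Main}

Fix $d$ and $\ell$, an algebraically closed field $K$, and a monomial order on $K[x_1,\ldots,x_n]$ of lex length at most $\ell$. Lex length enters the proof through one observation.

\begin{lm} \label{lm:Slice}
Let $B$ be a block, let $\lambda>1$ be a Laurent monomial, and let $i\geq1$. Then $B_i:=\{x\in B\mid\lambda^i\leq\rho(x)<\lambda^{i+1}\}$ has smaller lex length than $B$.
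\end{lm}

\begin{proof}
Let $y_0$ be the leader of $B$ and let $y_1>\ldots>y_r$ be a lex chain in $B_i$. For all $j\geq1$ we have
\[ y_0/y_1=\rho(y_1)\geq\lambda>\rho(y_j)/\rho(y_1)=y_1/y_j. \]
So $y_0y_j>y_1^2$, and $y_0>y_1>\ldots>y_r$ is a lex chain in $B$.
\end{proof}

The induction runs over the following structures. A {\em frame} consists of:
\begin{itemize}
\item a nonempty set $X$ of variables, partitioned into blocks, where each block has a label in $\{1,\ldots,\ell\}$ that is at least its lex length;
\item monomials $c_1,\ldots,c_m$ in the leaders, of degrees between $1$ and $d$;
\item forms $g_j=p_j+q_j\in K[X]$ of degree $\deg c_j$, where $p_j$ is multihomogeneous of multidegree $c_j$ (zero forms are allowed);
\item a Laurent monomial $\theta>1$ and an integer $R\geq1$.
\end{itemize}
The {\em type} $\tau(u)$ of a monomial in $X$ is the sum of the labels of the blocks of its variables, counted with multiplicity. We require:
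\begin{enumerate}
\item[(F1)] $\rho(x)\leq\theta^R$ for all $x\in X$;
\item[(F2)] every monomial $u$ of $q_j$ satisfies $\tau(u)<\tau(c_j)$ and $c_j/u\geq\theta$.
\end{enumerate}

The frame is {\em regular} if $p_1,\ldots,p_m$ is a regular sequence. Its {\em size} is the maximum of $m$, $R$, and the number of blocks. Its {\em profile} is $(m_{d\ell},\ldots,m_1)$, where $m_i$ counts the $j$ with $\tau(c_j)=i$. We well-order profiles lexicographically. The frame {\em carries} a monomial ideal $\mathfrak a\subseteq K[x_1,\ldots,x_n]$ if $\mathfrak a$ is the initial ideal of an ideal generated by forms of degree at most $d$ that lie in $K[g_1,\ldots,g_m]$. Equivalently, $\mathfrak a=\ini(J(g))$ with $J$ as in Theorem~\ref{thm:Perturb}.

\begin{lm} \label{lm:NonRegular}
If $\mathfrak a$ is carried by a non-regular frame of size at most $s$, then it is carried by a frame of smaller profile and of size at most $s+2^{d+1}\sigma(s,d)+s^d$.
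\end{lm}

\begin{proof}
Theorem~\ref{thm:AH}(1) writes a nontrivial combination $\sum_j\gamma_jp_j$ as a sum of at most $\sigma(s,d)$ products. After renumbering and scaling, $\gamma_1=1$. Take components of multidegree $c_1$. Since $c_1$ has at most $2^d$ divisors, we obtain
\[ \sum_{j:\,c_j=c_1}\gamma_jp_j=\sum_ia_ib_i \]
with at most $2^d\sigma(s,d)$ terms on the right. Here $a_i$ and $b_i$ are multihomogeneous of positive degree, and their multidegrees are proper divisors of $c_1$. With $q:=\sum_{j:\,c_j=c_1}\gamma_jq_j$ we have
\[ g_1=\sum_ia_ib_i+q-\sum_{j\neq1:\,c_j=c_1}\gamma_jg_j. \]
Replace $g_1$ by the $a_i$, the $b_i$, and the at most $s^d$ nonzero multihomogeneous components of $q$. Each new form is taken with its own multidegree and with $q$-part zero. The new forms have type less than $\tau(c_1)$; for the components of $q$ this follows from (F2). So the profile decreases, while the new algebra contains the old one.
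\end{proof}

\begin{lm} \label{lm:Regular}
Let $\mathfrak a$ be carried by a regular frame of size at most $s$, and put $C:=C(s,d)$. Then the support of $\mathfrak a$ has at most $s$ elements, or $\mathfrak a$ is carried by a non-regular frame of the same profile and of size at most $s(Cs+1)$.
\end{lm}

\begin{proof}
Write $\mathfrak a=\ini(J(g))$. Let $\lambda$ be the smallest element of $\{\rho(x)\mid x\in X\}$ for which $p^{\leq\lambda}$ is a regular sequence.

Suppose first that $\lambda^C<\theta$. By (F2) and Theorem~\ref{thm:Perturb},
\[ \mathfrak a=\ini(J(p))=\ini(J(p^{\leq\lambda^C})). \]
If $\lambda=1$, then the support of $\mathfrak a$ consists of leaders and we are done. If $\lambda>1$, remove from $X$ all $x$ with $\rho(x)>\lambda^C$, and replace $p_j,q_j,\theta,R$ by $p_j^{\leq\lambda^C},0,\lambda^C,1$. The result is a regular frame of size at most $s$ that carries $\mathfrak a$ and has the same leaders, the same profile, and the same $\lambda$.

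We may therefore assume that $\theta\leq\lambda^C$. Then $\lambda>1$, and (F1) gives $\rho(x)\leq\lambda^{CR}$ for all $x\in X$. Cut each block $B$ into the nonempty sets among
\[ B_i:=\{x\in B\mid\lambda^i\leq\rho(x)<\lambda^{i+1}\}, \qquad i=0,\ldots,CR. \]
Give $B_0$ the label of $B$, and give the other $B_i$ that label minus $1$, as Lemma~\ref{lm:Slice} permits. The leader of $B$ is the leader of $B_0$, so each $c_j$ is still a monomial in the leaders, with unchanged type. Keep $c_j$ and $g_j$, and put
\[ p_j':=p_j^{<\lambda},\qquad q_j':=q_j+(p_j-p_j'),\qquad \theta':=\min\{\theta,\lambda\},\qquad R':=CR, \]
where the truncation refers to the old partition.

We check that this is a frame. The form $p_j'$ only involves variables from the sets $B_0$, so it has multidegree $c_j$ for the new partition. Refining the partition does not increase $\rho$, and the old $\rho(x)$ is at most $\min\{\theta^R,\lambda^{CR}\}\leq(\theta')^{R'}$. This gives (F1). Types have not increased, so the monomials of $q_j$ still satisfy (F2). A monomial $u$ of $p_j-p_j'$ had multidegree $c_j$ and contains a variable from some $B_i$ with $i\geq1$. Hence $c_j/u\geq\lambda\geq\theta'$, and the new type of $u$ is less than $\tau(c_j)$. This gives (F2).

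The new frame carries $\mathfrak a$, has the same profile, and has size at most $s(Cs+1)$. It is not regular, by minimality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We may assume that $K$ is algebraically closed. Lemmas~\ref{lm:NonRegular} and~\ref{lm:Regular} together give a computable function $\Psi$, depending only on $d$, with the following property. If $\mathfrak a$ is carried by a frame of size at most $s$, then its support has at most $s$ elements, or it is carried by a frame of smaller profile and of size at most $\Psi(s)$. Consider the following recursion on profiles $\pi\in\ZZ_{\geq0}^{d\ell}$.

\medskip
\begin{algorithmic}
\Function{Bound}{$\pi,s$}
  \State $b:=s$;
  \For{each profile $\pi'<\pi$ whose entries sum to at most $\Psi(s)$}
    \State $b:=\max\{b,\text{\textsc{Bound}}(\pi',\Psi(s))\}$;
  \EndFor
  \State \Return $b$;
\EndFunction
\end{algorithmic}
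\medskip

The tree of recursive calls is finitely branching and has no infinite path, so it is finite by K\"onig's lemma. By induction on $\pi$, the value \textsc{Bound}$(\pi,s)$ bounds the size of the support of any ideal carried by a frame of profile $\pi$ and size at most $s$.

Suppose that $I$ is generated by forms $f_1,\ldots,f_m$ of degree at most $d$, with $m\leq k$. We may assume that they have positive degree and that $x_1$ is the largest variable. Put all variables in one block with label $\ell$, and take
\[ c_j:=x_1^{\deg f_j},\qquad p_j:=f_j,\qquad q_j:=0,\qquad \theta:=x_1,\qquad R:=1. \]
This frame carries $\ini(I)$ and has size at most $k$, which leaves finitely many possible profiles. So we obtain a computable bound on the size of the support, and Lemma~\ref{lm:Restrict} then bounds the degrees. For inhomogeneous generators, homogenize and apply this result with $\ell+1$ in place of $\ell$.
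\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:List}]
Let $N\geq2$ be a bound as in Theorem~\ref{thm:Main}. By Lemma~\ref{lm:Restrict} it suffices to consider $n\leq N$ variables, and the initial ideal is determined by its parts of degree at most $N$. By linear programming, enumerate the total orders on monomials of degree at most $N$ that are induced by positive weights. These are exactly the restrictions of monomial orders, and they determine the lex length. For each of them and each candidate set of generators, the condition that the candidate generates $\ini(I)$ in degrees at most $N$ is a Boolean combination of rank conditions on matrices whose entries are zeros and coefficients of the forms. Whether it holds over some field is decidable, since the theory of algebraically closed fields is decidable.
\end{proof}

\section{A quadric and a cubic} \label{sec:Lex}

We need a version of Snellman's example \cite[Appendix A.2]{Snellman} for orders that only approximate the lexicographic order. Call variables $y_1>\ldots>y_r$ {\em sparse} if there is a lex chain $z_1>z_2>\ldots$ with $y_i=z_{(i+1)^2}$ for all $i$.

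\begin{lm} \label{lm:Sparse}
Let $y_1>\ldots>y_r$ be sparse. On monomials in these variables that have a given degree and in which each $y_i$ has exponent at most $2i+7$, the order $>$ agrees with the lexicographic order.
\end{lm}

\begin{proof}
Put $\delta_i:=y_i/y_r\geq1$. In the lex chain we have $z_s/z_m>(z_{s+1}/z_m)^2$ for $s<m$. Hence, for $i<r$,
\[ \delta_i>\delta_{i+1}^{2^{2i+3}}\geq\delta_{i+1}^{2i+10}. \]
Downward induction gives $\delta_i>\prod_{j>i}\delta_j^{2j+7}$ for $i<r$. Let $y^\alpha$ and $y^{\alpha'}$ be monomials as in the lemma whose exponents first differ at position $i$, with $\alpha_i>\alpha_i'$. Then $i<r$ and
\[ y^\alpha/y^{\alpha'}=\prod_j\delta_j^{\alpha_j-\alpha'_j}\geq\delta_i\Big/\prod_{j>i}\delta_j^{2j+7}>1. \qedhere \]
\end{proof}

Fix $r\geq2$ and write $S_i:=K[y_i,\ldots,y_r]$. Start with a quadric $f_1$ and a cubic $g_1$ in $S_1$. Suppose that $i<r$ and that we have a quadric $f_i$ and a cubic $g_i$ in $S_i$, with
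\[ f_i=\gamma_i(y_i^2+a_iy_i+b_i), \qquad \gamma_i\in K\setminus\{0\},\quad a_i,b_i\in S_{i+1}. \]
Division with respect to $y_i$ then defines a linear form $l_i\in S_i$, a quadric $f_{i+1}\in S_{i+1}$, and a cubic $g_{i+1}\in S_{i+1}$ by
\[ g_i=l_if_i+y_if_{i+1}+g_{i+1}. \]
Call $(f_1,g_1)$ {\em good} if $y_i^2$ occurs in $f_i$ for all $i\leq r$, so that this process runs to the end, and if for all $i<r$ the monomial $y_{i+1}^6$ occurs in
\[ \Delta_i:=g_{i+1}^2-a_if_{i+1}g_{i+1}+b_if_{i+1}^2. \]
The good pairs form a Zariski-open set. It is nonempty over every field: with the convention $y_j=0$ for $j>r$, take
\begin{equation} \label{eq:Example}
f_i=y_i^2+y_{i+1}^2,\qquad g_i=\sum_{j\geq i}y_j(y_{j+1}^2+y_{j+2}^2).
\end{equation}
Here $l_i=a_i=0$ and $b_i=y_{i+1}^2$, and the coefficient of $y_{i+1}^6$ in $\Delta_i$ is $1$.

\begin{prop} \label{prop:Good}
Let $y_1>\ldots>y_r$ be sparse and let $(f_1,g_1)$ be good. Then $\ini\langle f_1,g_1\rangle$ contains $y_1\cdots y_{j-1}y_j^2$ for $j=1,\ldots,r$, and it contains no squarefree monomial.
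\end{prop}

\begin{proof}
We first compute the lexicographic initial ideal of $I_i:=\langle f_i,g_i\rangle_{S_i}$, by partial elimination in the sense of Green \cite{Green}. We have $I_r=\langle y_r^2\rangle$. For $i<r$ put
\begin{align*}
\phi_i&:=g_i-l_if_i=y_if_{i+1}+g_{i+1},\\
\psi_i&:=(y_i+a_i)\phi_i-\gamma_i^{-1}f_{i+1}f_i=y_ig_{i+1}+a_ig_{i+1}-b_if_{i+1}.
\end{align*}
Thus $(\phi_i,\psi_i)^T=M_i(f_i,g_i)^T$ for a matrix $M_i$ over $S_i$ whose rows have entries of degrees $(1,0)$ and $(2,1)$.

The ring $S_i/\langle f_i\rangle$ is free over $S_{i+1}$ on $1$ and $y_i+a_i$. Hence the elements of $I_i=\langle f_i,\phi_i\rangle$ of degree at most $1$ in $y_i$ are exactly the $\eta\phi_i+\zeta\psi_i$ with $\eta,\zeta\in S_{i+1}$. The coefficient of $y_i$ in such an element is $\eta f_{i+1}+\zeta g_{i+1}$. It vanishes precisely when $(\eta,\zeta)$ is a multiple of $(g_{i+1},-f_{i+1})/\gcd(f_{i+1},g_{i+1})$. So $I_i\cap S_{i+1}$ is generated by
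\[ h_i:=\frac{g_{i+1}\phi_i-f_{i+1}\psi_i}{\gcd(f_{i+1},g_{i+1})}=\frac{\Delta_i}{\gcd(f_{i+1},g_{i+1})}, \]
whose lexicographic leading monomial is $y_{i+1}^{e_i}$ with $4\leq e_i\leq6$. Therefore
\[ \ini_{\lex}(I_i)=\langle y_i^2,\,y_{i+1}^{e_i}\rangle+y_i\ini_{\lex}(I_{i+1})S_i. \]
By downward induction, $\ini_{\lex}(I_1)$ has both properties in the proposition.

The computation also shows how to get a lexicographic Gr\"obner basis of $I_i$: take $f_i$, $h_i$, and $\eta\phi_i+\zeta\psi_i$ for each member $\eta f_{i+1}+\zeta g_{i+1}$ of such a basis of $I_{i+1}$. Consequently $I_1$ has a lexicographic Gr\"obner basis consisting of forms
\[ \xi M_{j-1}\cdots M_1(f_1,g_1)^T, \]
where $j\leq r$ and $\xi$ is a row vector with entries of degree at most $4$. Only $M_1,\ldots,M_i$ can involve $y_i$, so such a form has degree at most $4+2i+3$ in $y_i$. By Lemma~\ref{lm:Sparse}, it has the same leading monomial for $>$ as for the lexicographic order. Hence $\ini_{\lex}(I_1)\subseteq\ini(I_1)$, and these ideals are equal because they have the same Hilbert function.
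\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Converse}]
Choose $r$ sparse variables and take the pair $(f_1,g_1)$ from \eqref{eq:Example}. By Proposition~\ref{prop:Good}, for each $j\leq r$ some minimal generator of the initial ideal divides $y_1\cdots y_{j-1}y_j^2$ and is divisible by $y_j^2$. These $r$ generators are distinct, and the support is $\{y_1,\ldots,y_r\}$.
\end{proof}

\section{Generic initial ideals and series} \label{sec:Series}

\begin{proof}[Proof of Theorem~\ref{thm:Gin}]
Put $m_0:=a+\beta\bigl(k\binom{a-1+d}{d},d\bigr)$ and $\Gamma:=\max\{m_0,C(m_0,d)\}$. We may assume that $K$ is algebraically closed. Let $U\subseteq\GL_n(K)$ be a nonempty open set on which $\ini(\gamma I)=\gin(I)$. After a change of coordinates we may assume that $1\in U$.

Expand the generators of $I$ as polynomials in $x_1,\ldots,x_{a-1}$. By Theorem~\ref{thm:AH}(2), their coefficients lie in $K[g_1,\ldots,g_m]$ for a regular sequence of forms $g_j\in K[x_a,\ldots,x_n]$ of degree at most $d$, with $a+m\leq m_0$. Let $\gamma$ be a general element of the group $\GL_{n-a+1}(K)$ acting on $x_a,\ldots,x_n$. Then $\gamma\in U$. Moreover, $\gamma g_1,\ldots,\gamma g_m$ remains a regular sequence when we set $x_i=0$ for $i>\Gamma$, since this amounts to restricting $g$ to a general subspace of dimension at least $m$.

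Apply the last assertion of Theorem~\ref{thm:Perturb} with the blocks
\[ \{x_1\},\ldots,\{x_{a-1}\},\{x_a,\ldots,x_n\}, \]
with $p=(x_1,\ldots,x_{a-1},\gamma g_1,\ldots,\gamma g_m)$, and with $\lambda=x_a/x_\Gamma$ and $C=\Gamma$. This gives the required inequality for $i\geq a$. For $i<a$ it is trivial.
\end{proof}

To pass from polynomials to series we use the following lemma; compare \cite{Snellman}.

\begin{lm} \label{lm:Limit}
Let $I$ be the ideal generated by homogeneous elements $f_1,\ldots,f_k$ of $R_K$ or of $R_K[x_0]$, and let $I^{(n)}$ be the polynomial ideal generated by the $f_i^{(n)}$. A monomial $u$ lies in $\ini(I)$ if and only if it lies in $\ini(I^{(n)})$ for all $n\gg0$.
\end{lm}

\begin{proof}
If $u$ is the leading monomial of $f\in I$, then it is that of $f^{(n)}$ for $n\gg0$. Conversely, let $W_n$ be the set of tuples of forms $(a_1,\ldots,a_k)$ in the variables of index at most $n$, with $\deg a_i=\deg u-\deg f_i$, such that $\sum_ia_if_i^{(n)}$ has leading term $u$. For $n\gg0$ the $W_n$ are nonempty finite-dimensional affine spaces, and truncation gives affine maps $W_{n+1}\to W_n$. For fixed $n$, the images of the $W_{n'}$ in $W_n$ stabilize by dimension, and the stable images surject onto each other. So the inverse limit is nonempty, and any of its elements gives a member of $I$ with leading term $u$.
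\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Series}]
Assume (1). We first find an index $a$ such that
\begin{equation} \label{eq:Cofinal}
\text{for all } j\geq a \text{ and } C\geq1, \text{ we have } x_a/x_i>(x_a/x_j)^C \text{ for } i\gg0.
\end{equation}
Suppose that for each $a$ there is a $j\geq a$ with $x_ax_i\geq x_j^2$ for all $i$. Such a $j$ exceeds $a$, and the inequalities are strict because $x_i>x_{i+1}$. Iterating $a\mapsto j$ then produces an infinite lex chain, contrary to (1). So for some $a$, every $j\geq a$ admits an $i$ with $x_a/x_i>(x_a/x_j)^2$. Repeating this gives \eqref{eq:Cofinal}.

(1)$\Rightarrow$(4). Condition (1) is inherited by subsets of the variables, so it suffices to show that the order itself is gin-finite. For fixed $k$ and $d$, Theorem~\ref{thm:Gin} and \eqref{eq:Cofinal} confine the supports of all the generic initial ideals to one finite set of variables. Lemma~\ref{lm:Restrict} bounds the degrees of their generators.

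(1)$\Rightarrow$(2). By homogenization it suffices to treat an ideal $I\subseteq R_K[x_0]$ generated by finitely many forms, say of degree at most $d$. Expand these in $x_0,\ldots,x_{a-1}$. Over an algebraic closure $\bar K$, Theorem~\ref{thm:ESS} shows that the coefficients lie in $\bar K[g_1,\ldots,g_m]$, where the $g_j$ are homogeneous series in $x_a,x_{a+1},\ldots$ of degree at most $d$, and $g_1^{(n_0)},\ldots,g_m^{(n_0)}$ is a regular sequence for some $n_0\geq a$.

For $n\geq n_0$, apply Theorem~\ref{thm:Perturb} over $\bar K$ with the blocks
\[ \{x_0\},\ldots,\{x_{a-1}\},\{x_a,\ldots,x_n\}, \]
with $p=(x_0,\ldots,x_{a-1},g_1^{(n)},\ldots,g_m^{(n)})$, and with $\lambda=x_a/x_{n_0}$. The constant $C(a+m,d)$ does not depend on $n$. So by \eqref{eq:Cofinal} there is an $n_1\geq n_0$ such that the support of $\ini(I^{(n)})$ lies in $\{x_0,\ldots,x_{n_1}\}$ for all $n$. By Lemma~\ref{lm:Restrict}, the ideals $\ini(I^{(n)})$ with $n\geq n_1$ all have the same minimal generators. By Lemma~\ref{lm:Limit}, these generate $\ini(I)$.

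The implication (2)$\Rightarrow$(3) is trivial. It remains to show that (3) and (4) fail when there is an infinite lex chain. In that case there are variables $y_1>y_2>\ldots$ all of whose initial segments are sparse.

Over any field, read $f_1,g_1$ in \eqref{eq:Example} as series in all the $y_j$, and let $I\subseteq R_K$ be the ideal that they generate. Their truncations are the good pairs of Section~\ref{sec:Lex}. By Proposition~\ref{prop:Good} and Lemma~\ref{lm:Limit}, the ideal $\ini(I)$ contains $y_1\cdots y_{j-1}y_j^2$ for every $j$, but no squarefree monomial. Any generating set of monomials must therefore involve every $y_j$, so (3) fails.

Finally, let $K$ be infinite and take a good pair in $K[y_1,\ldots,y_r]$. Since goodness is an open condition, the pair stays good after a general change of coordinates. By Proposition~\ref{prop:Good}, its generic initial ideal has support $\{y_1,\ldots,y_r\}$. As $r$ is arbitrary, (4) fails.
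\end{proof}

\begin{re} \label{re:Hereditary}
Gin-finiteness is not inherited by subsets of the variables. Put $a_1:=1$ and $a_{j+1}:=\Gamma(j,j,a_j)+1$, and let $B_j:=\{x_i\mid a_j\leq i<a_{j+1}\}$. Compare two monomials by applying grevlex to their factors in the first $B_j$ in which they differ. Then $x_{a_1}>x_{a_2}>\ldots$ is an infinite lex chain. Yet the order is gin-finite. Indeed, given $k$ and $d$, take $j\geq\max\{k,d\}$, $a:=a_j$, and $\Gamma:=a_{j+1}-1$. For $i>\Gamma$ we have $x_a^{\Gamma-1}x_i<x_\Gamma^\Gamma$. So Theorem~\ref{thm:Gin} confines the supports of the generic initial ideals to $\{x_1,\ldots,x_\Gamma\}$, and Lemma~\ref{lm:Restrict} bounds the degrees.
\end{re}

\end{document}
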